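# Which relativistic δ-shells are limits of potentials? A ℤ₂ obstruction and the surface states of thin layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirac operator in $\mathbb R^3$ with an electrostatic δ-shell of strength $\lambda$ is a norm resolvent limit of electrostatic potentials concentrating on the shell if and only if $|\lambda|<2$. No assumption is made on the shape or size of the potentials. For $|\lambda|>2$ the obstruction is topological.

We then find the norm asymptotics of the squeezed potentials of Mas and Pizzichillo for every profile of non-critical strength. The thin layer is asymptotically the δ-shell plus finitely many explicit operators on the surface, one for each purely imaginary Zakharov–Shabat eigenvalue of the profile. This gives a necessary and sufficient condition for norm resolvent convergence, the exact rate, and a Weyl law for the eigenvalues that the δ-shell model misses.

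## 1. Introduction and results

Let $H=-i\alpha\cdot\nabla+m\beta$, $m>0$, be the free Dirac operator in $L^2(\mathbb R^3;\mathbb C^4)$, with $\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}$ and $\beta=\operatorname{diag}(1,1,-1,-1)$. Let $\Omega$ be a bounded domain with connected $C^2$ boundary $\Sigma$ and outer normal $\nu$. Near $\Sigma$ we write $x=y+t\nu(y)$, with $y\in\Sigma$ and $|t|<\eta$.

For $\theta\in C^1(\Sigma;\mathbb R)$, let $H(\theta)$ act as $H$ off $\Sigma$ on the domain
$$\{\psi\in H^1(\mathbb R^3\setminus\Sigma):\ \psi_{\rm out}=e^{-i\theta\,\alpha\cdot\nu}\psi_{\rm in}\ \text{on }\Sigma\}.$$
This is the electrostatic shell operator $H+\lambda\delta_\Sigma$ of [1], with
$$\lambda=2\tan\frac\theta2,\qquad \cos\theta=\frac{4-\lambda^2}{4+\lambda^2}.$$

The model is meant to replace a strong potential in a thin layer. This raises two questions, (Q3) and (Q4) in the survey [12]. In what sense do thin layers converge to a shell? Which shells arise in this way? The relevant notion is norm resolvent convergence, because strong resolvent convergence does not control the spectrum.

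### Previous results

- In one dimension, Šeba [13] proved norm resolvent convergence with a nonlinearly renormalized coupling.
- In $\mathbb R^3$, Mas and Pizzichillo [11] proved strong resolvent convergence for small squeezed potentials. They noted that norm convergence might fail in general, and that limits of eigenvalues might lie outside the limiting spectrum.
- The smallness assumption for strong convergence was removed in [4] in two dimensions and in [16] in three.
- The best results on norm convergence are due to Behrndt, Holzmann and Stelzer-Landauer [2, 3]. We use the following one.

**Theorem 0** ([3, Section 1 and Theorem 2.1]). *If $\max|\theta|<\pi/2$, then $H(\theta)$ is self-adjoint. It is the norm resolvent limit of $H+\epsilon^{-1}\theta(y)q(t/\epsilon)$ for every bounded $q\ge0$ supported in $[-1,1]$ with $\int q=1$.*

In [3] the bound $\pi/2$ is shown to be sharp for this particular family. The counterexamples are the critical coupling $|\lambda|=2$ on a compact surface, and $|\lambda|>2$ on a straight line in $\mathbb R^2$. Shells with $|\lambda|>2$ are approximated there by adding a magnetic term. These results do not decide whether other electrostatic potentials can approximate such shells. Nor do they describe a thin layer around a closed surface beyond the threshold. We settle both matters.

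Let $U=1$ in $\Omega$ and $U=-1$ outside. Then $H(\theta+\pi)=UH(\theta)U$. Hence $H(\theta)$ is self-adjoint whenever $\cos\theta$ has no zero. By the closed graph theorem its resolvent is then bounded into $H^1(\mathbb R^3\setminus\Sigma)$.

### Which shells are limits of potentials

Call a self-adjoint operator *realizable* if it is the norm resolvent limit of operators $H+W_l$, where the $W_l$ are bounded real functions supported in $\{\operatorname{dist}(x,\Sigma)\le\delta_l\}$ and $\delta_l\to0$.

**Theorem 1.**

(a) *For every $r>0$ there is $c=c(r,m)>0$ with the following property. Suppose $\cos\theta<0$ on $\Sigma$. Let $W$ be any bounded, compactly supported real function that vanishes on two closed balls of radius $r$, one in $\Omega$ and one in $\mathbb R^3\setminus\overline\Omega$. Then*
$$\|(H+W-i)^{-1}-(H(\theta)-i)^{-1}\|\ge c.$$

(b) *$H(\theta)$ has a realizable self-adjoint extension if and only if $\cos\theta>0$ on $\Sigma$, that is, $\max_\Sigma|\lambda|<2$.*

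### The asymptotics of a thin layer

For the remaining results $\Sigma$ is $C^\infty$. Let $V$ be a bounded real function supported in $[-1,1]$, of any size and sign. Put
$$H_\epsilon=H+V_\epsilon,\qquad V_\epsilon=\epsilon^{-1}V(t/\epsilon),\qquad \theta=\int V .$$

*Transverse data.* Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $\tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $\tau_3=\tau_1J=\operatorname{diag}(1,-1)$, and
$$h(k)=J\partial_s+k\tau_1+V(s)\quad\text{in }L^2(\mathbb R;\mathbb C^2).$$
There are finitely many $k>0$ with $\ker h(k)\ne0$ (Section 3). Call them $k_1,\dots,k_n$, where $n=0$ is allowed. The equation $h(k)\varphi=0$ is the Zakharov–Shabat system with potential $V$ and spectral parameter $ik$.

For $k$ near $k_j$, the operator $h(k)$ has a simple eigenvalue
$$E(k)=v_j(k-k_j)^{d_j}+O(|k-k_j|^{d_j+1}),\qquad v_j\neq0,\quad d_j\in\mathbb N,$$
with a real normalized eigenfunction $\varphi_k$. Put $c_j=k_j\int s\,\varphi_{k_j}\cdot\tau_1\varphi_{k_j}\,ds$.

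*Surface data.* Write $dx=\rho\,dy\,dt$. Define differential operators $A_t$ in $\mathcal S=L^2(\Sigma;\mathbb C^2)$ by
$$\rho^{1/2}(\sigma\cdot\nabla)\rho^{-1/2}=(\sigma\cdot\nu)(\partial_t+A_t).\tag{1}$$
Then $A=A_0$ is the Dirac operator of $\Sigma$. Set
$$\dot A=\partial_tA_t|_{t=0},\qquad \Lambda=(1+A^2)^{1/2},\qquad B=\Lambda^{-1/2}\dot A\Lambda^{-1/2},$$
and let $P_+=1_{[0,\infty)}(A)$, $P_-=1-P_+$. Define
$$Q_j=c_j(P_+BP_+-P_-BP_-)+\tfrac12(P_+BP_-+P_-BP_+),$$
$$K_{j,\epsilon}=\epsilon^{-1}v_j(\epsilon|A|-k_j)^{d_j}+Q_j,\qquad K_\epsilon=\bigoplus_{j=1}^nK_{j,\epsilon}.$$
Each $Q_j$ is a self-adjoint pseudodifferential operator of order zero, independent of $\epsilon$ and $m$. Below, $O(\cdot)$ for operators refers to the norm.

**Theorem 2.**

(a) *Suppose $\cos\theta\neq0$, and let $\gamma=1/\max(2,d_1,\dots,d_n)$. There are partial isometries $\mathcal J_\epsilon:\mathcal S^n\to L^2(\mathbb R^3;\mathbb C^4)$ such that, for each non-real $z$,*
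$$(H_\epsilon-z)^{-1}=(H(\theta)-z)^{-1}+\mathcal J_\epsilon(K_\epsilon-z)^{-1}\mathcal J_\epsilon^*+O(\epsilon^\gamma),\tag{2}$$
$$(H(\theta)-z)^{-1}\mathcal J_\epsilon=O(\epsilon),\qquad(1-\mathcal J_\epsilon^*\mathcal J_\epsilon)(K_\epsilon-z)^{-1}=O(\epsilon).\tag{3}$$

(b) *$H_\epsilon$ converges in the norm resolvent sense if and only if $\cos\theta\ne0$ and $n=0$. The limit is then $H(\theta)$. If moreover $V\neq0$, the norm of the resolvent difference lies between two positive multiples of $\epsilon^{1/2}$.*

Thus the thin layer is asymptotically $H(\theta)\oplus K_\epsilon$. The second summand is invisible in the strong limit, but it can dominate the spectrum in the gap.

**Theorem 3.** *Suppose $\cos\theta\ne0$.*

(a) *Suppose some $d_j$ is odd, which is always the case if $|\theta|>\pi/2$. Then every point of $(-m,m)$ is a limit of eigenvalues of $H_{\epsilon_l}$ along some sequence $\epsilon_l\to0$.*

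(b) *Suppose all $d_j=1$. For $-m<a<b<m$, let $\mathcal N(\epsilon)$ be the number of eigenvalues of $H_\epsilon$ in $(a,b)$, with multiplicity, and let*
$$\Gamma=\frac{|\Sigma|(b-a)}{\pi}\sum_{j=1}^n\frac{k_j}{|v_j|}.$$
*Then $\int_{2/\eta}^{T}\mathcal N(1/\tau)\,d\tau=\frac12\Gamma T^2+o(T^2)$ as $T\to\infty$. If the periodic geodesics of $\Sigma$ have Liouville measure zero, then $\epsilon\,\mathcal N(\epsilon)\to\Gamma$.*

**Examples** (verified in Section 3).

1. If $|\int_IV|<\pi/2$ for every interval $I$, then $n=0$ and norm convergence holds.
2. For the square barrier $V=\frac\theta21_{[-1,1]}$ of [11], with $\theta>0$ and $\cos\theta\neq0$, all $d_j=1$ and
$$n=\Big\lfloor\frac\theta\pi+\frac12\Big\rfloor,\qquad\Gamma=\frac{n\,\theta\,|\Sigma|\,(b-a)}{2\pi}.$$
3. For $V=-\pi1_{(-1,0)}+8\pi1_{(0,1/8)}$ we have $\theta=0$, so $H_\epsilon$ tends to the *free* operator in the strong resolvent sense. Yet every point of the gap is a limit of eigenvalues.

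Theorem 3(a) also applies to the sphere. There the additional states have angular momentum of order $1/\epsilon$, so no fixed partial wave detects them. At the critical strengths $\cos\theta=0$ we prove non-convergence but give no finer asymptotics.

## 2. Proof of Theorem 1

We couple the Dirac operator to a "hedgehog" field centred at a point $p$. This produces a real Fredholm operator with a single zero mode. If a shell with $\cos\theta<0$ could be approximated, the zero mode would change sign along a contractible loop.

The auxiliary operator is of Bott–Dirac type, like the spectral localizer of [10]. The sign argument is in the spirit of Witten's anomaly [15].

### 2.1. Reduction to a quaternionic operator

Let $L_1,L_2$ be self-adjoint, and put $R_k=(L_k-i)^{-1}$ and $\tilde R_k=(L_k-m\beta-i)^{-1}$. Then
$$\tilde R_1-\tilde R_2=(1+m\tilde R_1\beta)(R_1-R_2)(1+m\beta\tilde R_2).$$
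So, at the cost of a factor $(1+m)^2$, it suffices to prove (a) with the mass term removed. The subspace $\{(u,u)\}$ then reduces all the operators, and $\alpha_j$ acts on it as $\sigma_j$. We may therefore work in $L^2(\mathbb R^3;\mathbb C^2)$ with $D=-i\sigma\cdot\nabla$ and the corresponding shell operators $D(\theta)$.

The matrices $1$ and $e_j=-i\sigma_j$ span the quaternions $\mathbb H$ over $\mathbb R$. The map $q\mapsto q\binom10$ is a real isometry $\mathbb H\to\mathbb C^2$ that commutes with left multiplication. We use it to identify our space with the **real** Hilbert space $\mathcal H=L^2(\mathbb R^3;\mathbb H)$. Multiplication by $i$ becomes a real-linear isometry, still denoted $i$.

Identify $x\in\mathbb R^3$ with $\sum x_je_j$. Then $D=\sum e_j\partial_j$, and the transmission condition is $u_{\rm out}=e^{\theta\nu}u_{\rm in}$. All coefficients act from the left, and the real function $W$ commutes with all quaternions.

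After adding a multiple of $2\pi$, we may assume that $\theta$ takes values in $(\pi/2,3\pi/2)$. Let $\theta_s=(1-s)\theta+s\pi$, and consider the self-adjoint operators
$$\mathcal L=\{D+sW:0\le s\le1\}\cup\{D(\theta_s):0\le s\le1\}.$$
Note that $D(\theta_1)=UDU$. Put $R_0=(D-i)^{-1}$.

**Lemma 4.** *In both families the resolvent $R=(L-i)^{-1}$ is norm continuous in $s$, and $R-R_0$ is compact.*

*Proof.* Take $\zeta\in C_c^\infty$ equal to $1$ near $\Sigma\cup\operatorname{supp}W$. Applying $D-i$ to $(1-\zeta)Rf$ gives
$$R-R_0=\zeta R-R_0\zeta-R_0(\nabla\zeta)R.$$
This is compact by Rellich's theorem.

Continuity is clear for $D+sW$. For the second family, extend $(\pi-\theta)\nu$ to a field $b\in C^1_c(\mathbb R^3;\mathbb R^3)$. Let $O_h$ be left multiplication by $1$ in $\Omega$ and by $e^{hb}$ outside. This unitary operator equals $1+O(h)$ and maps $\operatorname{dom}D(\theta_s)$ onto $\operatorname{dom}D(\theta_{s+h})$. Moreover,
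$$O_h^{-1}D(\theta_{s+h})O_h-D(\theta_s)=O(h)$$
as a map from $H^1(\mathbb R^3\setminus\Sigma)$ to $L^2$. The resolvent identity gives continuity. ∎

### 2.2. An estimate independent of the potential

Let $p_{\rm in},p_{\rm out}$ be the centres of the two balls, and let $\kappa=20/r^2$. For $p\in\mathbb R^3$ define
$$\Phi_p(x)=\kappa\,(x-p)\min\{1,r/|x-p|\},\qquad X_pu=u\,\Phi_p .$$
Here $\Phi_p$ multiplies from the **right**.

The field $\Phi_p$ is $\kappa$-Lipschitz. The operator $X_p$ is skew-adjoint, has norm $\kappa r$, and is norm continuous in $p$. It preserves the domain of each $L\in\mathcal L$, and
$$[L,X_p]u=\sum_je_j\,u\,\partial_j\Phi_p .$$
Consequently,
$$\|(L\pm X_p)u\|^2=\|Lu\|^2+\|\,|\Phi_p|u\|^2\pm\Big\langle u,\sum_je_j\,u\,\partial_j\Phi_p\Big\rangle.\tag{4}$$

**Lemma 5.** *There is a nonzero real function $w_p\ge0$, supported in $\overline B(p,r)$ and with $\|w_p\|\le1$, such that for $u\in\operatorname{dom}L$,*
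$$\|(L+X_p)u\|^2+2\kappa\langle u,w_p\rangle^2\ge\kappa\|u\|^2,\qquad\|(L-X_p)u\|^2\ge\kappa\|u\|^2.\tag{5}$$
*This holds if $L\in\mathcal L$ and $p\in\{p_{\rm in},p_{\rm out}\}$. It also holds if $L=D$ and $p$ is arbitrary.*

*Proof.* First suppose that $u$ is supported in $\overline B(p,r)$. There $L=D$ and $\Phi_p=\kappa(x-p)$. The map $q\mapsto\sum e_jqe_j$ equals $-3$ on real quaternions and $1$ on imaginary ones. So (4) is the quadratic form of $-\Delta+\kappa^2|x-p|^2$, shifted by $\mp3\kappa$ on the real part of $u$ and by $\pm\kappa$ on the imaginary part.

The two lowest levels of this oscillator are $3\kappa$ and $5\kappa$. With $a_p>0$ its normalized ground state, we obtain
$$\|(L+X_p)u\|^2\ge2\kappa(\|u\|^2-\langle u,a_p\rangle^2),\qquad\|(L-X_p)u\|^2\ge2\kappa\|u\|^2.$$

Next suppose that $u$ vanishes on $B(p,r/2)$. Dropping $\|Lu\|^2$ in (4) gives
$$\|(L\pm X_p)u\|^2\ge(\kappa^2r^2/4-3\kappa)\|u\|^2=2\kappa\|u\|^2 .$$

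Finally, let $\chi_1=\cos\omega$ and $\chi_2=\sin\omega$. Here $\omega=0$ for $|x-p|\le r/2$, $\omega=\pi/2$ for $|x-p|\ge r$, and $\omega$ is linear in $|x-p|$ in between. Since $\sum\chi_k\nabla\chi_k=0$,
$$\sum_k\|(L\pm X_p)\chi_ku\|^2=\|(L\pm X_p)u\|^2+\|\,|\nabla\omega|u\|^2.$$
As $|\nabla\omega|^2\le\pi^2/r^2<\kappa$, (5) follows with $w_p=\chi_1a_p$. ∎

Write $\Phi_p=\nabla\phi_p$ with $\phi_p(p)=0$. The positive function $g_p=e^{-\phi_p}$ belongs to $H^1$ and satisfies $(D+X_p)g_p=0$. The adjoint of $D+X_p$ is $D-X_p$. So (5) shows that $D+X_p$ is onto, with kernel exactly $\mathbb Rg_p$.

### 2.3. Proof of (a)

For $R$ with $R-R_0$ compact, define bounded real-linear operators
$$G(R,p)=1+(i+X_p)R,\qquad\widehat G(R,p)f=\big(G(R,p)f,\ \langle Rf,w_p\rangle\big)\in\mathcal H\oplus\mathbb R .$$
If $R=(L-i)^{-1}$, then $G(R,p)=(L+X_p)R$. In particular $G(R_0,p)$ is onto, and its kernel is spanned by $f_p=(D-i)g_p$. By compact perturbation, every $G(R,p)$ is Fredholm of index $1$, and every $\widehat G(R,p)$ is Fredholm of index $0$.

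Let $L\in\mathcal L$, $p\in\{p_{\rm in},p_{\rm out}\}$, $R=(L-i)^{-1}$ and $u=Rf$. By (5),
$$\|f\|\le\|(L+X_p)u\|+(1+\kappa r)\|u\|\le C_r\|\widehat G(R,p)f\|,$$
where $C_r$ depends only on $r$. We also have
$$\|\widehat G(R',p)-\widehat G(R,p)\|\le(2+\kappa r)\|R'-R\|.$$
Hence $\widehat G(R',p)$ is invertible whenever $\|R'-R\|<c_0:=((2+\kappa r)C_r)^{-1}$.

Suppose, for a contradiction, that
$$\|(D+W-i)^{-1}-(D(\theta)-i)^{-1}\|<c_0 .$$
Form a continuous path $R(\tau)$, $0\le\tau\le1$, from $R_0$ to $UR_0U$ by joining three pieces:

1. the resolvents of $D+sW$;
2. the straight segment from $(D+W-i)^{-1}$ to $(D(\theta)-i)^{-1}$;
3. the resolvents of $D(\theta_s)$.

By Lemma 4, $G(R(\tau),p)$ is a continuous Fredholm family on the rectangle $[0,1]\times[p_{\rm in},p_{\rm out}]$. On the boundary of the rectangle it is surjective with one-dimensional kernel:

- On $\tau=0$, the kernel is spanned by $f_p$, which is continuous in $p$.
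- On the sides $p=p_{\rm in}$ and $p=p_{\rm out}$, the operator $\widehat G$ is invertible. So the condition $\langle R(\tau)f,w_p\rangle>0$ orients the kernel continuously.
- On $\tau=1$, we have $G=UG(R_0,p)U$, so the kernel is spanned by $Uf_p$.

At the two corners with $\tau=0$ these orientations agree, because $\langle g_p,w_p\rangle>0$. At the corners with $\tau=1$ we have $R(1)Uf_p=Ug_p$. The number $\langle Ug_p,w_p\rangle$ is positive for $p=p_{\rm in}$ and negative for $p=p_{\rm out}$. Thus the kernels form a Möbius band over the boundary.

This is impossible. By compactness there is a finite-dimensional subspace $Y\subset\mathcal H$ with $\operatorname{ran}G+Y=\mathcal H$ at every point of the rectangle. The spaces $G^{-1}(Y)$ form a vector bundle over the rectangle, and this bundle is trivial. On the boundary it is isomorphic to $\ker G\oplus Y$. So $\ker G$ is orientable there, a contradiction. ∎

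### 2.4. Critical points and proof of (b)

**Lemma 6.** *If $\cos\theta$ vanishes at some point of $\Sigma$, then no self-adjoint extension of $H(\theta)$ is a norm resolvent limit of bounded perturbations of $H$.*

*Proof.* Choose orthonormal coordinates centred at that point so that locally $\Omega=\{x_3<f(x')\}$, with $f(0)=0$ and $\nabla f(0)=0$. Let $\Theta(x')$ be the value of $e^{-i\theta\alpha\cdot\nu}$ at $(x',f(x'))$. Then $\Theta$ is $C^1$ and $\Theta(0)=\pm i\alpha_3$.

Fix $\xi\in\mathbb C^4\setminus\{0\}$ and $x_*=(0,0,1)$. The function
$$w(x)=|x-x_*|^{-3}\,\alpha\cdot(x-x_*)\,\xi$$
solves $\alpha\cdot\nabla w=0$ in $x_3<0$. By the Clifford relations, $\alpha_3w(x',-x_3)$ solves the same equation in $x_3>0$.

Let $\zeta$ be a cutoff with small support $S$, equal to $1$ near $0$. For $\mu\geq1$ set
$$\psi_\mu(x)=\zeta(x)\,\mu^{3/2}\big(1_\Omega+1_{\Omega^c}\Theta(x')\big)\,w\big(\mu x',-\mu|x_3-f(x')|\big).$$
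Then $\psi_\mu\in\operatorname{dom}H(\theta)$. Both $\nabla f$ and $\Theta-\Theta(0)$ are $O(|x|)$. On the lower half-space, $|w|+(1+|x|)|\nabla w|\le C(1+|x|)^{-2}$. Therefore
$$|H(\theta)\psi_\mu|\le C\mu^{3/2}(1+\mu|x|)^{-2}.$$

So $\psi_\mu$ is bounded in graph norm. As $\mu\to\infty$, it tends weakly to zero, while $\|\psi_\mu\|$ has a positive limit. Hence $1_S(\tilde H-i)^{-1}$ is not compact for any self-adjoint extension $\tilde H$ of $H(\theta)$.

On the other hand, $1_S(H+W-i)^{-1}$ is compact for every bounded symmetric $W$, and compactness passes to norm limits. ∎

Since $\Sigma$ is connected, $\cos\theta$ is everywhere positive, everywhere negative, or has a zero. Theorem 0, part (a) and Lemma 6 cover these three cases. This proves (b). ∎

## 3. The transverse problem

### 3.1. Eigenvalues

The essential spectrum of $h(k)$ is $\{|E|\ge|k|\}$, and $Jh(k)J^{-1}=h(-k)$. The eigenvalue equation is
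$$\varphi'=-k\tau_3\varphi+(V-E)J\varphi.\tag{6}$$
We use a Prüfer angle. See [6, 9] for related treatments of this system; the threshold $\pi/2$ for its eigenvalues is known from [9].

Writing a real solution as $\varphi=|\varphi|(-\sin\omega,\cos\omega)$ gives
$$\omega'=V-E-k\sin2\omega.$$
For $|E|<k$, take the solution with $\omega(-1)=-\frac12\arcsin(E/k)$, which decays at $-\infty$. Put
$$\Delta(k,E)=\omega(1)-\tfrac12\arcsin(E/k).$$
Then $E$ is an eigenvalue exactly when $\cos\Delta(k,E)=0$, and such eigenvalues are simple. The function $\Delta$ is real analytic. Differentiating the differential equation in $E$ shows that $\partial_E\Delta<0$.

The function $\Delta(k,0)$ extends analytically to all real $k$, with value $\theta$ at $k=0$. For $k>\|V\|_\infty$ the angle cannot reach $\pm\pi/4$, so $|\Delta(k,0)|<\pi/4$. Hence there are finitely many $k_j$.

The implicit function theorem gives the analytic branch $E(k)$ near $k_j$. It also shows that $E(k)$ is a positive multiple of $\Delta(k,0)-\Delta(k_j,0)$. Thus $d_j$ is finite, and it is odd exactly when $\Delta(\cdot,0)$ crosses its level at $k_j$. In particular:
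$$\text{if }|\Delta(k,0)|>\pi/2\text{ for some }k\ge0,\text{ then some }d_j\text{ is odd.}\tag{7}$$

By (6), $(|\varphi|^2)'=-2k\,\varphi\cdot\tau_3\varphi$. For a normalized eigenfunction this gives
$$\int\varphi_k\cdot\tau_3\varphi_k\,ds=0,\qquad k\int s\,\varphi_k\cdot\tau_3\varphi_k\,ds=\tfrac12.\tag{8}$$

### 3.2. The examples

Take $E=0$.

*Example 1.* Suppose $\omega$ reaches $\pi/2$ for some $k>0$. Then there is an interval $I$ on which $\omega$ passes from $0$ to $\pi/2$ while staying between these values. Hence $\int_IV>\pi/2$. The case of $-\pi/2$ is symmetric.

*Example 2.* Let $\varphi=(\varphi_1,\varphi_2)$ be a normalized zero mode. Then $\varphi_1\varphi_2=0$ outside $[-1,1]$, and $\int\varphi_1^2=\frac12$ by (8). Integrating $(\varphi_1^2)'=-2k_j\varphi_1^2-2V\varphi_1\varphi_2$ gives
$$E'(k_j)=2\int\varphi_1\varphi_2=-2k_j/\theta.$$
So $d_j=1$ and $k_j/|v_j|=\theta/2$. The function $\Delta(\cdot,0)$ can cross odd multiples of $\pi/2$ only downwards. This gives the stated value of $n$.

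*Example 3.* For $k=4$ we have $\omega(0)>-\pi/4$, and hence $\omega(1/8)>3\pi/4-1/2>\pi/2$. Where $V=0$, the constant $\pi/2$ solves the equation. Therefore $\Delta(4,0)>\pi/2$, and (7) applies. The strong convergence follows from (9) below.

### 3.3. A uniform lower bound

Fix small disjoint closed intervals $I_j\subset(0,\infty)$ centred at $k_j$, and let $I=\bigcup I_j$. We choose them so that for $k\in I_j$:

- $|E(k)|\ge c|k-k_j|^{d_j}$;
- the rest of the spectrum of $h(k)$ has distance at least $c$ from $0$;
- $\varphi_k$ is smooth in $k$, and $|\varphi_k(s)|+|\partial_k\varphi_k(s)|\le Ce^{-c|s|}$.

The last bound holds because $\varphi_k$ is an explicit exponential outside $[-1,1]$. Put $\varphi_{-k}=J\varphi_k$. Let $\pi_k$ be the projection onto $\varphi_k$ if $|k|\in I$, and let $\pi_k=0$ otherwise. Write $\vartheta(s)=\int_{-\infty}^sV$.

**Lemma 7.** *If $\cos\theta\neq0$, then $|k|\,\|u\|\le C\|h(k)u\|$ for all $k\in\mathbb R$ and all $u\in H^1$ with $\pi_ku=0$.*

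*Proof.* We may assume $k>0$. For large $k$, use $\|h(k)u\|\ge(k-\|V\|_\infty)\|u\|$. On compact subsets of $(0,\infty)$, use the choice of $I$ and the invertibility of $h(k)$ away from the $k_j$.

For small $k$, conjugate by $e^{\vartheta J}$ and set $x=ks$. This turns $k^{-1}h(k)$ into
$$\ell_k=J\partial_x+\tau_1e^{2\vartheta(x/k)J}.$$
Define $\ell_0$ by replacing $\vartheta(x/k)$ with $\theta1_{x>0}$. The difference $\ell_k-\ell_0$ is a uniformly bounded function supported in $[-k,k]$. So it is $O(k^{1/2})$ as a map $H^1\to L^2$. It remains to show that $\ell_0$ is invertible.

The operator $\ell_0$ is unitarily equivalent to $J\partial_x+\tau_1$ with the condition $u(0^+)=e^{\theta J}u(0^-)$. Its essential spectrum is $\mathbb R\setminus(-1,1)$. An element of its kernel is a multiple of $(0,e^x)$ on the left and of $(e^{-x},0)$ on the right. Since $e^{\theta J}(0,1)=(-\sin\theta,\cos\theta)$ and $\cos\theta\neq0$, the kernel is trivial. ∎

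## 4. Proof of Theorem 2

Write
$$\Omega_\epsilon=\{|t|<\epsilon\},\qquad R_\epsilon=(H_\epsilon-z)^{-1},\qquad R=(H(\theta)-z)^{-1},\qquad N(\psi)=\|H_\epsilon\psi\|+\|\psi\|.$$
Constants may depend on $\Sigma,V,m,z$, but not on small $\epsilon$.

### Step 1. Only concentration in the layer obstructs convergence

We use the correction of [4, 7]. For $w\in\operatorname{dom}H(\theta)$, let $w_\epsilon=w$ outside $\Omega_\epsilon$, and let
$$w_\epsilon=\exp\big(-i(\vartheta(t/\epsilon)-\theta1_{t>0})\,\alpha\cdot\nu\big)\,w\quad\text{in }\Omega_\epsilon .$$
The jump across $\Sigma$ disappears, so $w_\epsilon\in H^1(\mathbb R^3)$. The normal derivative of the exponential cancels $V_\epsilon$, and its tangential derivatives are bounded. Hence
$$|w_\epsilon-w|\le2\cdot1_{\Omega_\epsilon}|w|,\qquad|H_\epsilon w_\epsilon-H(\theta)w|\le C1_{\Omega_\epsilon}(|w|+|\nabla w|).\tag{9}$$
This holds for every $\theta$. It shows that any norm resolvent limit of $H_\epsilon$ extends $H(\theta)$.

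Assume from now until Step 6 that $\cos\theta\neq0$. For $\psi=R_\epsilon f$ and $w=R^*f'$,
$$\langle(R_\epsilon-R)f,f'\rangle=\langle\psi,(H(\theta)-\bar z)w-(H_\epsilon-\bar z)w_\epsilon\rangle+\langle f,w_\epsilon-w\rangle .$$
The trace inequality gives $\|w\|_{L^2(\Omega_\epsilon)}\le C\epsilon^{1/2}\|f'\|$. By (9),
$$\|(R_\epsilon-R)f\|\le C\big(\epsilon^{1/2}\|f\|+\|R_\epsilon f\|_{L^2(\Omega_\epsilon)}\big).\tag{10}$$

### Step 2. Comparison with a separable operator

Extend $\nu$ as $\nabla t$, and write $\sigma_\nu=\sigma\cdot\nu$. Since $\operatorname{curl}\nu=0$ and $\operatorname{div}\nu=\partial_t\log\rho$,
$$(\sigma\cdot\nabla)\sigma_\nu+\sigma_\nu(\sigma\cdot\nabla)=2\partial_t+\partial_t\log\rho .$$
By (1), this says that $A_t$ anticommutes with $\sigma_\nu$. The operator (1) is formally skew-adjoint for $dy\,dt$, so $A_t$ is symmetric in $\mathcal S$.

The principal symbol of $A$ is $i\sigma_\nu\,\sigma\cdot\xi$, whose square is $|\xi|^2$. Thus $A$ is elliptic and self-adjoint. By Seeley's theorem [14], $|A|$, $P_\pm$ and the powers of $\Lambda$ are classical pseudodifferential operators. The principal symbol of $|A|$ is the scalar $|\xi|$. Therefore both $B$ and $[|A|,B]$ are bounded.

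On the collar $|t|<\eta$, define the unitary map
$$\mathcal U\psi=\rho^{1/2}(\psi_{\rm upper},\,i\sigma_\nu\psi_{\rm lower}),$$
whose values are $\mathbb C^2\otimes\mathcal S$-valued functions of $t$. By (1),
$$\mathcal UH_\epsilon\mathcal U^{-1}=M_\epsilon+\mathcal B,$$
where
$$M_\epsilon=J\partial_t+\tau_1A+V_\epsilon,\qquad\mathcal B=\tau_1(A_t-A)+m\tau_3 .$$
We let $M_\epsilon$ act on all of $\mathbb R\times\Sigma$. On the eigenspace $A=\mu$, it is $\epsilon^{-1}h(\epsilon\mu)$ in the variable $s=t/\epsilon$.

Fix a real $\chi\in C_c^\infty(-\eta,\eta)$ equal to $1$ near $0$. Redefine $A_t=A$ for $t\notin\operatorname{supp}\chi$. Then for all $t$,
$$\|(A_t-A)\Lambda^{-1}\|=\|\Lambda^{-1}(A_t-A)\|\le C|t|,\qquad\|(A_t-A-t\dot A)\Lambda^{-1}\|\le Ct^2.\tag{11}$$

Let $\psi\in H^1(\mathbb R^3)$ and $u=\chi\,\mathcal U\psi$. The key point is that $tV_\epsilon$ is bounded uniformly in $\epsilon$. Therefore $\|H(t\chi\psi)\|\le CN(\psi)$. Ellipticity of the free operator gives $\|t\Lambda u\|\le CN(\psi)$. By (11), $\|\mathcal Bu\|\le CN(\psi)$, and so
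$$\|M_\epsilon u\|\le CN(\psi).\tag{12}$$

### Step 3. Splitting off the surface modes

Let $\Pi_j=1_{I_j}(\epsilon|A|)$, and let $\mathcal S_\epsilon\subset\mathcal S$ be the finite-dimensional range of $\sum_j\Pi_j$. Define an isometry $T:\mathcal S_\epsilon\to L^2(\mathbb R;\mathbb C^2\otimes\mathcal S)$ by
$$Tg=\epsilon^{-1/2}\varphi_{\epsilon\mu}(t/\epsilon)\otimes g\qquad\text{when }Ag=\mu g.$$
Then $M_\epsilon T=TE_\epsilon$, where $E_\epsilon=\epsilon^{-1}E(\epsilon|A|)$. The projection $TT^*$ commutes with $A$ and $M_\epsilon$. For fixed $l\ge0$ and $q\in\mathbb R$,
$$\|\,|t|^l\Lambda^qT\|\le C\epsilon^{l-q}.\tag{13}$$

Put $\mathcal I=\mathcal U^{-1}\chi T$. Then $\mathcal I^*\mathcal I=1+O(e^{-c/\epsilon})$. With $\psi$ and $u$ as in Step 2, decompose
$$u=Tg+u^\perp,\qquad g=T^*u=\mathcal I^*\psi.$$
Apply Lemma 7 in each eigenspace of $A$, and use (12). This gives
$$\|\Lambda u^\perp\|+\|M_\epsilon u^\perp\|\le CN(\psi).\tag{14}$$

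The $t$-derivative of $e^{-\vartheta(t/\epsilon)J}u^\perp$ has norm $\|(M_\epsilon-\tau_1A)u^\perp\|\le CN(\psi)$. The one-dimensional Sobolev inequality therefore gives $\sup_t\|u^\perp(t)\|\le CN(\psi)$. Hence
$$\|\psi\|_{L^2(\Omega_\epsilon)}\le C\epsilon^{1/2}N(\psi)+\|\mathcal I^*\psi\|.\tag{15}$$

### Step 4. The surface modes decouple

Let $L_\epsilon=E_\epsilon+T^*\mathcal BT$, a self-adjoint operator on $\mathcal S_\epsilon$. For $g'\in\mathcal S_\epsilon$,
$$\mathcal UH_\epsilon\mathcal Ig'=\chi TE_\epsilon g'+\chi\mathcal BTg'+J\chi'Tg'.$$
The last term is exponentially small. Thus
$$\langle H_\epsilon\psi,\mathcal Ig'\rangle=\langle g,L_\epsilon g'\rangle+\langle\Lambda u^\perp,\Lambda^{-1}\mathcal BTg'\rangle+O(e^{-c/\epsilon})\|\psi\|\|g'\|.$$
By (11) and (13), $\Lambda^{-1}\mathcal BT=O(\epsilon)$. Together with (14), this gives
$$\|\mathcal I^*H_\epsilon\psi-L_\epsilon\mathcal I^*\psi\|\le C\epsilon N(\psi).$$
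It follows that
$$\mathcal I^*R_\epsilon=(L_\epsilon-z)^{-1}\mathcal I^*+O(\epsilon),\qquad R_\epsilon\mathcal I=\mathcal I(L_\epsilon-z)^{-1}+O(\epsilon).\tag{16}$$
The second identity is the adjoint of the first at $\bar z$.

Since $R^*$ is bounded into $H^1(\mathbb R^3\setminus\Sigma)$, we also have
$$(R\mathcal I)^*=(T^*\Lambda^{-1})(\Lambda\chi\,\mathcal UR^*)=O(\epsilon).\tag{17}$$

Let $P=\mathcal I\mathcal I^*$. By (16), $\mathcal I^*R_\epsilon(1-P)=O(\epsilon)$. Then (10) and (15) give $(R_\epsilon-R)(1-P)=O(\epsilon^{1/2})$. Using (16) and (17) for $(R_\epsilon-R)P$, we conclude that
$$R_\epsilon=R+\mathcal I(L_\epsilon-z)^{-1}\mathcal I^*+O(\epsilon^{1/2}).\tag{18}$$

### Step 5. Identification of the surface operator

We claim that for each $j$,
$$(L_\epsilon-z)^{-1}\Pi_j=\Pi_j(K_{j,\epsilon}-z)^{-1}+O(\epsilon^\gamma).\tag{19}$$
Take unit vectors $f\in\mathcal S$ and $f'\in\mathcal S_\epsilon$. Put
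$$g=(K_{j,\epsilon}-z)^{-1}f,\qquad g'=(L_\epsilon-\bar z)^{-1}f',\qquad g_j=\Pi_jg,\qquad g_l'=\Pi_lg'.$$
The claim is equivalent to the uniform estimate
$$\langle L_\epsilon g_j-\Pi_jK_{j,\epsilon}g,\ g'\rangle=O(\epsilon^\gamma).\tag{20}$$

Let $Y_l=\epsilon|A|-k_l$. Both $Q_j$ and $T^*\mathcal BT$ are uniformly bounded, so
$$\|Y_j^{d_j}g\|+\|Y_l^{d_l}g_l'\|\le C\epsilon.$$
By the spectral theorem and Hölder's inequality,
$$\|g-g_j\|\le C\epsilon,\qquad\|Y_jg_j\|+\|Y_lg_l'\|\le C\epsilon^\gamma.\tag{21}$$

The kinetic terms in (20) differ by
$$|\langle(E_\epsilon-\epsilon^{-1}v_jY_j^{d_j})g_j,g_j'\rangle|\le C\epsilon^{-1}\|Y_j^{d_j}g_j\|\,\|Y_jg_j'\|\le C\epsilon^\gamma.$$

Next, $T^*\tau_3T=0$ by (8). So (11) and (13) give
$$T^*\mathcal BT=T^*t\tau_1\dot AT+O(\epsilon).$$
Pass to the variable $s=t/\epsilon$, and write $\epsilon\dot A=(\epsilon\Lambda)^{1/2}B(\epsilon\Lambda)^{1/2}$. For $\pm k\in I_l$,
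$$\big\|(1+|s|)\big((k^2+\epsilon^2)^{1/4}\varphi_k-k_l^{1/2}\varphi_{\pm k_l}\big)\big\|_{L^2(\mathbb R)}\le C\big(\big||k|-k_l\big|+\epsilon\big).$$
Set $T_lf=\varphi_{k_l}\otimes P_+f+J\varphi_{k_l}\otimes P_-f$. The last estimate and (21) yield
$$\langle T^*\mathcal BTg_j,g_l'\rangle=\sqrt{k_jk_l}\,\langle(s\tau_1\otimes B)T_jg_j,\ T_lg_l'\rangle+O(\epsilon^\gamma).$$

For $l=j$, the main term equals $\langle Q_jg_j,g_j'\rangle$. This follows from (8) and the identities $\tau_1J=\tau_3$ and $J^*\tau_1J=-\tau_1$.

For $l\ne j$, the main term is a fixed linear combination of the four numbers $\langle BP_\pm g_j,P_\pm g_l'\rangle$, with independent signs. Each is $O(\epsilon^\gamma)$, by (21) and the identity
$$(k_j-k_l)B=Y_lB-BY_j-\epsilon[|A|,B].$$
This proves (20), and hence (19).

Now define
$$\mathcal J_\epsilon(f_1,\dots,f_n)=\mathcal I(\mathcal I^*\mathcal I)^{-1/2}\sum_j\Pi_jf_j.$$
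This is a partial isometry with initial projection $\bigoplus_j\Pi_j$. Formula (2) follows from (18) and (19). Formula (3) follows from (17) and the first bound in (21). This proves (a).

### Step 6. Proof of (b)

By Step 1, any norm resolvent limit extends $H(\theta)$. If $\cos\theta=0$, Lemma 6 excludes such a limit.

Suppose $\cos\theta\neq0$. Then the only possible limit is $H(\theta)$. By (2) and (3),
$$\|R_\epsilon-R\|=\|(K_\epsilon-z)^{-1}\|+O(\epsilon^\gamma).$$
If $n\ge1$, take $\epsilon=k_1/|\mu|$, where $\mu$ runs through the large eigenvalues of $A$. Testing on an eigenvector gives $\|(K_\epsilon-z)^{-1}\|\ge(\|Q_1\|+|z|)^{-1}$. So convergence fails. If $n=0$, then $\|R_\epsilon-R\|=O(\epsilon^{1/2})$.

For the lower bound, let $n=0$ and $V\neq0$. Choose $w\in\operatorname{dom}H(\theta)$ smooth up to $\Sigma$ on each side, with nowhere vanishing traces. Put $f=(H(\theta)-z)w$.

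By (9), the function $f-(H_\epsilon-z)w_\epsilon$ is supported in $\Omega_\epsilon$ and has norm $O(\epsilon^{1/2})$. By (15) and duality, $R_\epsilon1_{\Omega_\epsilon}=O(\epsilon^{1/2})$. Hence
$$(R_\epsilon-R)f=w_\epsilon-w+O(\epsilon).$$
Since $\vartheta$ is continuous and not constant, $\vartheta(s)-\theta1_{s>0}$ avoids $2\pi\mathbb Z$ on some interval. Therefore $\|w_\epsilon-w\|\ge c\epsilon^{1/2}$. ∎

## 5. Proof of Theorem 3

Let $\#(L;a,b)$ be the rank of the spectral projection of $L$ for $(a,b)$. Both $H_\epsilon$ and $H(\theta)$ have discrete spectrum in $(-m,m)$, by the compactness argument of Lemma 4.

The operator
$$\mathcal W=\begin{pmatrix}1-\mathcal J_\epsilon\mathcal J_\epsilon^*&\mathcal J_\epsilon\\ \mathcal J_\epsilon^*&1-\mathcal J_\epsilon^*\mathcal J_\epsilon\end{pmatrix}$$
is self-adjoint and unitary on $L^2(\mathbb R^3;\mathbb C^4)\oplus\mathcal S^n$. By (2) and (3),
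$$R_\epsilon\oplus0=\mathcal W\,\big((H(\theta)\oplus K_\epsilon)-z\big)^{-1}\mathcal W+O(\epsilon^\gamma).$$
Take $z=\frac{a+b}2+i$, take imaginary parts, and apply the min–max principle. For each small $\delta>0$ and all sufficiently small $\epsilon$, we obtain
$$\#(K_\epsilon;a+\delta,b-\delta)\le\#(H_\epsilon;a,b)\le\#(K_\epsilon;a-\delta,b+\delta)+C.\tag{22}$$
The constant $C$ accounts for the eigenvalues of $H(\theta)$.

**Proof of (a).** By (7), some $d_j$ is odd when $|\theta|>\pi/2$. Fix $j$ with $d_j$ odd, and fix $E_*\in(-m,m)$.

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $|A|$. The operator $K_{j,\epsilon}/v_j$ is bounded below and has compact resolvent. Its $l$-th eigenvalue is continuous in $\epsilon$. It differs by at most $\|Q_j\|/|v_j|$ from
$$\epsilon^{-1}(\epsilon\mu_l-k_j)^{d_j}.$$

Given $\epsilon_0>0$, choose $l$ so large that this eigenvalue exceeds $E_*/v_j$ at $\epsilon=\epsilon_0$. As $\epsilon\to0$ it tends to $-\infty$. So $E_*$ is an eigenvalue of $K_{j,\epsilon}$ for some $\epsilon<\epsilon_0$. Applying (22) to shrinking intervals around $E_*$ proves (a).

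**Proof of (b).** Now $K_{j,\epsilon}=v_j(F_j-k_j/\epsilon)$, where $F_j=|A|+Q_j/v_j$ does not depend on $\epsilon$. This is a self-adjoint classical pseudodifferential operator of order one on a rank-two bundle, with scalar principal symbol $|\xi|$. Its counting function satisfies Weyl's law
$$N_j(\mu)=\frac{|\Sigma|}{2\pi}\mu^2+o(\mu^2).$$

Each eigenvalue of $F_j$ contributes to $\#(K_{j,1/\tau};a,b)$ on a $\tau$-interval of length $(b-a)/(k_j|v_j|)$. Hence
$$\int_{2/\eta}^T\#(K_{j,1/\tau};a,b)\,d\tau=\frac{b-a}{k_j|v_j|}\cdot\frac{|\Sigma|}{2\pi}\,k_j^2T^2+o(T^2).$$
Sum over $j$, use (22), and let $\delta\to0$. Bounded ranges of $\tau$ contribute $O(1)$, because $H_\epsilon$ is norm resolvent continuous for $\epsilon>0$. This proves the averaged law.

Now suppose that the periodic geodesics have measure zero. For operators of the type of $F_j$, the two-term Weyl theorem ([5] in the scalar case, [8] on vector bundles) states that
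$$N_j(\mu)=\frac{|\Sigma|}{2\pi}\mu^2+b_j\mu+o(\mu)$$
for some constant $b_j$. Take the difference of the values at $k_j/\epsilon+a/v_j$ and $k_j/\epsilon+b/v_j$. This gives
$$\#(K_{j,\epsilon};a,b)=\frac{|\Sigma|}{\pi}\,\frac{k_j}{\epsilon}\,\frac{b-a}{|v_j|}+o(\epsilon^{-1}).$$
By (22), $\epsilon\,\mathcal N(\epsilon)\to\Gamma$. ∎
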